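# Generation of Optical Coherent State Superpositions with Amplitude Linear in the Number of Counted Photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many photons must be counted to create a large coherent state superposition (CSS) with Gaussian optics and photon-number-resolving detectors. For large amplitude $\alpha$, the highest fidelity that any such scheme can reach with $n$ counted photons is $\max\{1/2,\operatorname{erf}(n/\sqrt2\alpha)\}$. Displaced photon subtraction from one squeezed vacuum attains this value, so fidelity $0.99$ costs $2.58\,\alpha$ photons, compared with $\alpha^2$ in the usual schemes. We also give an adaptive scheme that uses no postselection and reaches fidelity $1-\epsilon$ with $O(\alpha/\sqrt\epsilon)$ counts on average. At fixed fidelity this is a quadratic improvement over previous deterministic schemes, and its scaling with $\alpha$ is optimal.

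---

A superposition of two coherent states of opposite phase, often called a Schrödinger cat state, is one of the basic non-Gaussian resources of quantum optics. Such coherent state superpositions (CSSs) encode qubits [1] and can be combined into grid states for error correction [2]. In traveling light they are usually made by counting photons taken from a Gaussian state [3]. Gerrits *et al.* [4] subtracted three photons from squeezed vacuum with a transition edge sensor and obtained amplitude $1.76$ at fidelity $0.59$, confirming that the amplitude grows with the number of counts. Recent experiments herald on four photons [5]. Every count is another chance for a detector to err, so it matters how fast the amplitude can grow.

We consider the even and odd CSSs $|C_\alpha^\pm\rangle\propto|\alpha\rangle\pm|{-}\alpha\rangle$ with $\alpha>0$. By a *counting scheme* we mean any circuit built from Gaussian states, operations and measurements together with photon counters, with feedforward and postselection allowed. Its cost $n$ is the total number of photons registered. A $k$-photon input state is charged the $k$ counts needed to herald it.

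Generalized photon subtraction gives $\alpha=\sqrt n$ [6]. The same square-root law holds for the near-deterministic scheme of Yung *et al.* [7] and for the earlier one based on number states [8]. With postselection, tuning a single-counter circuit lowers the cost [9], and Korolev *et al.* [10] fitted $\alpha\approx0.40+0.78\,n^{0.73}$ to numerical optima at fidelity $0.99$. The limit for general schemes is an optimization problem [11–13] that has been evaluated numerically at finite $n$ [10,14,15]. To our knowledge, neither its growth law nor the growth possible without postselection has been established. We show that both are linear. Table I summarizes the comparison. All of our results are analytic, and the proofs are in the supplementary material.

**TABLE I.** Amplitude obtained from $n$ counted photons (mean count $\bar n$ in the last row). The first three rows refer to CSSs up to a final squeezing operation.

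| Scheme | Amplitude | Fidelity | Postselection |
|---|---|---|---|
| Ref. [6] | $\sqrt n$ | $\approx1-0.03/n$ | yes |
| Ref. [7] | $\sqrt n$ | $\approx1-0.03/n$ | no |
| Ref. [10], numerical fit | $0.40+0.78\,n^{0.73}$ | $0.99$ | yes |
| Theorem 1, large $n$, optimal | $0.388\,n$ | $0.99$ | yes |
| Theorem 2 | $\ge\bar n\sqrt\epsilon/C$ | $1-\epsilon$ | no |

After $n$ counts, the output is a mixture of states of stellar rank at most $n$. These are Gaussian transforms of states with at most $n$ photons [11,12]. The fidelity with the CSS is therefore at most [13]

$$F_n(\alpha)=\sup_G\,\langle C^\pm_\alpha|G^\dagger\Pi_nG|C^\pm_\alpha\rangle, \tag{1}$$

where $G$ is a Gaussian unitary and $\Pi_n$ projects onto at most $n$ photons.

**Theorem 1.** *Let $\Phi(\nu)=\max\{1/2,\operatorname{erf}(\nu/\sqrt2)\}$. For either parity, as $\alpha\to\infty$,*

$$F_n(\alpha)=\Phi(n/\alpha)+O\big(\sqrt{\ln\alpha/\alpha}\,\big) \tag{2}$$

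*uniformly in $n$. When $\Phi(n/\alpha)>1/2$, this value is attained to the same accuracy by at most $n$ displaced single-photon subtractions from one squeezed vacuum.*

The least count that permits a fidelity $F\in(1/2,1)$ is thus $(\nu_F+o(1))\alpha$, where $\nu_F=\sqrt2\operatorname{erf}^{-1}F$. For example, $\nu_{0.9}=1.645$ and $\nu_{0.99}=2.576$. Below $n=0.674\,\alpha$, no scheme does asymptotically better than a single coherent state. This locates the critical rank observed numerically in Ref. [14].

Equation (2) has a geometric meaning. As noted in Ref. [15], the operator $G^\dagger\Pi_nG$ roughly selects an ellipse in phase space, whose area is $2\pi n$. The best ellipse that meets both components of the CSS has half-height $n/\sqrt2\alpha$ at each of them, and the error function is the weight that it captures. It is known that squeezing a CSS lowers its photon number and simplifies its preparation [16,17]. Theorem 1 gives the exact asymptotic gain and shows that no other circuit gains more.

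The optimal states can be made by the method of Fiurášek, García-Patrón and Cerf [18], in which each tapped beam is displaced before it is detected. No squeezing of the output is needed. The gain already appears at moderate size. Starting from $6$ dB of squeezing, $48$ subtractions give $\alpha=10$ with infidelity below $7\times10^{-5}$. The scheme of Ref. [6] needs $100$ counts for this amplitude and has infidelity about $3\times10^{-4}$. The heralding probability of such a long sequence of subtractions is extremely small, however. Our second result removes the heralding.

**Theorem 2.** *There is an absolute constant $C$ with the following property. For $0<\epsilon\le0.1$, $\alpha\ge3/\sqrt\epsilon$ and either parity, there is a counting scheme without postselection whose output has fidelity at least $1-\epsilon$ with $|C_\alpha^\pm\rangle$ and whose mean count satisfies*

$$\bar n\le C\alpha/\sqrt\epsilon. \tag{3}$$

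*Conversely, for fixed $\epsilon$ and $\alpha\to\infty$, every counting scheme with this fidelity has $\bar n\ge(\nu_{1-\epsilon}-o(1))\,\alpha$.*

The scheme starts with a signal mode in vacuum and probes its quadrature $q$ repeatedly. Each probe displaces an ancilla by an amount proportional to $q$ and then counts the ancilla's photons, as in Refs. [7,19]. The counts carry information about $\theta=|q|$ but none about the sign of $q$. They yield an estimate $\hat\theta$, and three Gaussian steps then convert the signal into a CSS. We prove that the output fidelity obeys

$$\sqrt{1-F}\le\Big(\mathbb E\min\{2,\alpha^2(\theta/\hat\theta-1)^2\}\Big)^{1/2}+\frac{\pi}{2\sqrt2\,\alpha}. \tag{4}$$

This reduces the creation of a CSS to the classical problem of estimating $\theta$ with relative error small compared with $1/\alpha$.

Vacuum ancillas give Poisson counts and a relative error of order $n^{-1/2}$, which explains the square-root law. We use squeezed ancillas, whose photon-number distribution oscillates [20]. The positions of the oscillations depend on $\theta$ strongly enough to give a relative error of order $1/n$. To resolve their ambiguity, we double the ancilla's variance ratio to vacuum from one stage to the next and repeat the early, inexpensive stages more often. This schedule is borrowed from Heisenberg-limited phase estimation [21].

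A lower count also relaxes the demands on the detectors. If each counter has efficiency $\eta$ and the rest of the circuit is lossless, the scheme has fidelity at least $1-\epsilon-(1-\eta)\bar n$. At fixed fidelity an inefficiency of order $1/\alpha$ is therefore tolerable. The same estimate for a scheme with $\alpha^2$ counts requires an inefficiency of order $1/\alpha^2$.

Theorem 2 is a statement about scaling. Our proof gives $C$ of order $10^7$, so it does not establish an advantage over Ref. [7] at present laboratory sizes. The scheme also needs inline squeezing, and ancillas with quadrature variances as small as order $\sqrt\epsilon/\alpha$. Finally, the upper and lower bounds differ in their dependence on $\epsilon$, which is $\epsilon^{-1/2}$ in one and $\sqrt{\ln(1/\epsilon)}$ in the other.

In conclusion, the amplitude of a CSS made by photon counting can grow in proportion to the number of counts, and at fixed fidelity above $1/2$ it can grow no faster. We have found the exact asymptotic trade-off between count, amplitude and fidelity, and have shown that linear growth does not require postselection. Because Eq. (4) holds for any estimator, better estimation from squeezed-light counts translates directly into cheaper deterministic CSS sources.

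---

# Supplementary Material

Section I recalls which states a counting scheme can produce and how photon subtraction produces the ones we need. Section II proves Theorem 1 and a bound for finite $\alpha$. Section III constructs the deterministic scheme and proves Theorem 2.

We use $a=(q+ip)/\sqrt2$ with $[q,p]=i$. The vacuum wave function is $\phi_0(q)=\pi^{-1/4}e^{-q^2/2}$, and $|{\pm}\alpha\rangle$ is centered at $q=\pm\sqrt2\alpha$. The squared norm of $|\alpha\rangle\pm|{-}\alpha\rangle$ is $2(1\pm e^{-2\alpha^2})$.

## I. Counting schemes

The facts in this section are known [11–13,18]. We include short derivations for completeness.

Fix the complete measurement record, which also fixes all feedforward. Purify all Gaussian noise, including detector loss, and heterodyne the discarded modes. This decomposes the output into pure states. A counter that registers $k$ photons applies

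$$\langle k|=(k!)^{-1/2}\,\partial_z^k\,\langle0|e^{za}\big|_{z=0}.$$

If the $i$th counter is replaced by $\langle0|e^{z_ia}$, the output wave function is the exponential of a quadratic polynomial in $q$ and the $z_i$. Taking $n$ derivatives in total gives a Gaussian times a polynomial in $q$ of degree at most $n$. Such a state lies in the range of $G^\dagger\Pi_nG$ for some $G$. The Cauchy–Schwarz inequality then gives the bound (1).

For $s>1$, let $S$ be the squeezer $\psi(q)\mapsto\sqrt s\,\psi(sq)$. The state

$$|\Psi\rangle\propto S^\dagger\Pi_nS\,|C^\pm_\alpha\rangle \tag{A1}$$

has fidelity $\langle C_\alpha^\pm|S^\dagger\Pi_nS|C_\alpha^\pm\rangle$ with the CSS. Its wave function is $e^{-q^2/2s^2}$ times a polynomial of degree at most $n$. On functions of this form, $a=(q+\partial_q)/\sqrt2$ raises the degree by exactly one, because $s\ne1$. Hence $|\Psi\rangle$ is a polynomial in $a$, of degree at most $n$, applied to the squeezed vacuum $S^\dagger|0\rangle$. This polynomial splits into factors $a-\beta$.

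To apply one factor, tap the beam with reflectivity $R$, displace the tapped light by $-\sqrt R\beta$, and detect one photon. Evaluation on coherent states gives the Kraus operator

$$\sqrt R\,e^{-R|\beta|^2/2}(1-R)^{a^\dagger a/2}e^{R\beta^*a}(a-\beta).$$

As $R\to0$, the heralded state therefore approaches $|\Psi\rangle$.

## II. Optimal fidelity (proof of Theorem 1)

Set $t=\sqrt{\ln\alpha}$, so that $e^{-t^2/2}=\alpha^{-1/2}$. All implied constants are absolute.

**Reduction to heterodyne statistics.** Let $(Q,P)$ be the outcome of heterodyning $G|C_\alpha^\pm\rangle$, scaled so that vacuum has unit variance in each coordinate. Let $H(L)$ be the probability that $Q^2+P^2\le L^2$.

The law of the radius $\sqrt{Q^2+P^2}$ depends only on the photon-number distribution. For $k$ photons it is the law of the length of a standard Gaussian vector in $2k+2$ dimensions. This length has mean between $\sqrt{2k+1}$ and $\sqrt{2k+2}$. By Gaussian concentration [22], each of its two tails beyond distance $t$ from the mean has probability at most $e^{-t^2/2}$. Therefore

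$$H(\sqrt{2n}-t)-\alpha^{-1/2}\le\langle G^\dagger\Pi_nG\rangle\le H(\sqrt{2n+2}+t)+\alpha^{-1/2}. \tag{A2}$$

**The interference term.** Let $H_{\rm mix}$ be the analogue of $H$ for the equal mixture of $G|\alpha\rangle$ and $G|{-}\alpha\rangle$. Let $h_\pm$ be the heterodyne densities of these two states. Then

$$\big|(1\pm e^{-2\alpha^2})H(L)-H_{\rm mix}(L)\big|\le\int_{\rm disk}\sqrt{h_+h_-}.$$

Let $M$ be the symplectic matrix of $G$, and let $V=MM^T$ have eigenvalues $\lambda\ge1$ and $1/\lambda$. The densities $h_\pm$ are Gaussian with common covariance $\Sigma=(I+V)/2$. Their means differ by $2d$, where $d=M(\sqrt2\alpha,0)^T$. So $\sqrt{h_+h_-}$ equals $\exp(-d^T\Sigma^{-1}d/2)$ times a Gaussian density with covariance $\Sigma$.

Since $\Sigma\le\lambda V$ and $d^TV^{-1}d=2\alpha^2$, the prefactor is at most $e^{-\alpha^2/\lambda}$. The variance along the major axis of $\Sigma$ is at least $\lambda/2$, so the Gaussian gives the disk a weight of at most $2L/\sqrt{\pi\lambda}$. The maximum of $\lambda^{-1/2}e^{-\alpha^2/\lambda}$ over $\lambda$ is $(2e\alpha^2)^{-1/2}$. Thus, for every $G$,

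$$\big|(1\pm e^{-2\alpha^2})H(L)-H_{\rm mix}(L)\big|\le\frac{L}{2\alpha}. \tag{A3}$$

**The best ellipse.** We claim that, for every $G$,

$$H_{\rm mix}(L)\le\Phi(L^2/2\alpha). \tag{A4}$$

The Wigner function of the mixture of $|{\pm}\alpha\rangle$ is the law of $(\pm\sqrt2\alpha+v,\;p)$. Here the sign is uniform, $v$ and $p$ have density $\phi_0^2$, and all three are independent. The heterodyne outcome is an area-preserving affine image of this point plus independent noise.

Condition on the noise and on $v$. The outcome lies in the disk exactly when the point lies in a fixed ellipse of area $\pi L^2$. The chord of this ellipse at position $q$, parallel to the $p$ axis, has half-length

$$\ell(q)=B\sqrt{1-(q-q_c)^2/A^2},\qquad AB=L^2,$$

for some $A$, $B$ and $q_c$. The probability that $p$ falls on this chord is at most $\operatorname{erf}\ell(q)$.

If the ellipse misses either line $q=v\pm\sqrt2\alpha$, the conditional probability is at most $1/2$. Otherwise, the mean of $(q-q_c)^2$ over the two lines is at least $2\alpha^2$. By concavity of the square root, the mean of the two half-lengths is then at most

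$$B\sqrt{1-\frac{2\alpha^2}{A^2}}=\frac{L^2}{\sqrt2\alpha}\,y\sqrt{1-y^2}\le\frac{L^2}{2\sqrt2\alpha},\qquad y=\frac{\sqrt2\alpha}{A}.$$

Concavity of $\operatorname{erf}$ on $[0,\infty)$ gives Eq. (A4).

**Upper bound.** Suppose $n\le\alpha t$, and put $L=\sqrt{2n+2}+t$. Then $L/\alpha=O(t/\sqrt\alpha)$ and $L^2/2-n=O(t\sqrt n+t^2)$. To the right of $n/\alpha$, the slope of $\Phi$ is at most $e^{-n^2/2\alpha^2}$. Since $\sqrt n\,e^{-n^2/2\alpha^2}\le\sqrt\alpha$, we obtain

$$\Phi(L^2/2\alpha)\le\Phi(n/\alpha)+O(t/\sqrt\alpha).$$

Equations (A2)–(A4) now give $F_n(\alpha)\le\Phi(n/\alpha)+O(t/\sqrt\alpha)$. For $n>\alpha t$ the same bound is immediate, because $\Phi(n/\alpha)\ge1-e^{-t^2/2}$.

**Lower bound.** The coherent state $|\alpha\rangle$ has fidelity $(1\pm e^{-2\alpha^2})/2$ with the CSS. This settles all $n$ with $\Phi(n/\alpha)=1/2$, which includes $n<\alpha/2$.

For $\alpha/2\le n\le\alpha t$, choose $G=S$ with $s^2=2\alpha^2/n$. For each component of the mixture, $Q$ and $P$ are independent Gaussians. The variable $Q$ has mean $\pm\sqrt n$ and variance $(1+s^{-2})/2\le1$. The variable $P$ has mean zero and variance $(1+s^2)/2$.

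For large $\alpha$ we have $t\le\sqrt n/8$. The disk of radius $\sqrt{2n}-t$ then contains the rectangle $|Q|\le\sqrt n+t$, $|P|\le\sqrt n-3t$. Consequently,

$$H_{\rm mix}(\sqrt{2n}-t)\ge\operatorname{erf}\frac{\sqrt n-3t}{\sqrt{1+s^2}}-e^{-t^2/2}. \tag{A5}$$

The argument of the error function is $(n/\sqrt2\alpha)\,[1-O(t/\sqrt\alpha)]$. Concavity gives $\operatorname{erf}(cy)\ge c\operatorname{erf}y$ for $0\le c\le1$. With Eqs. (A2) and (A3), the state (A1) thus has fidelity at least $\operatorname{erf}(n/\sqrt2\alpha)-O(t/\sqrt\alpha)$.

For $n>\alpha t$, use the same construction with only $\lfloor\alpha t\rfloor$ photons. Its fidelity is already $1-O(t/\sqrt\alpha)$. Together with Section I, this proves Theorem 1. ∎

**A bound for finite amplitude.** Let $\tau=(z-1)/(z+1)$. For $0<z<1$, the Weyl symbol of $z^{a^\dagger a}$ is $(1-\tau)e^{\tau(q^2+p^2)}$. Integrating it against the Wigner function of $S|\alpha\rangle$ gives

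$$\sum_kz^k|\langle k|S|\alpha\rangle|^2=\frac{(1-\tau)\exp[2\alpha^2\tau/(s^2-\tau)]}{\sqrt{(1-\tau s^2)(1-\tau/s^2)}}\equiv\Gamma(z). \tag{A6}$$

The right side is analytic for $|z|<(s^2+1)/(s^2-1)$, so the identity extends to $0<\tau<s^{-2}$.

For photon numbers $k$ of the CSS's parity, the state $S|C_\alpha^\pm\rangle$ has probabilities $2|\langle k|S|\alpha\rangle|^2/(1\pm e^{-2\alpha^2})$. The others vanish. If $n$ has this parity, Markov's inequality bounds the infidelity of the state (A1) by

$$1-F\le\frac{2\,\Gamma(z)\,z^{-(n+2)}}{1-e^{-2\alpha^2}}. \tag{A7}$$

Take $\alpha=10$, $n=48$, $s^2=4$ and $\tau=0.24$, so that $z=31/19$. The bound is $2\times3.92\times e^{12.766-24.477}<7\times10^{-5}$, as quoted in the main text.

## III. Deterministic generation (proof of Theorem 2)

**Probes.** A probe with squeezing $u$ and gain $g$ uses an ancilla in the state $|u\rangle$ with wave function $\sqrt u\,\phi_0(uq)$. It applies $e^{-igq\,p_{\rm anc}}$ and then counts the ancilla's photons. Outcome $k$ multiplies the signal wave function by $f_k(gq)$, where

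$$f_k(x)=\langle k|e^{-ixp}|u\rangle .$$

These functions are real and satisfy $f_k(-x)=(-1)^kf_k(x)$. The probabilities $P_k(x)=f_k(x)^2$ are those of a displaced squeezed state, so

$$\mathbb E\,k=\frac{x^2}2+\frac{(u-u^{-1})^2}4,\qquad\operatorname{Var}k=\frac{x^2}{2u^2}+\frac{(u^2-u^{-2})^2}8. \tag{A8}$$

Start the signal in vacuum, and let the settings of each probe depend on the earlier counts. After a record $\omega$ with total count $n$, the unnormalized signal wave function $\psi_\omega$ is $\phi_0$ times a product of factors $f_k(gq)$. It is real and has parity $(-1)^n$.

Moreover, $\psi_\omega(q)^2$ is the joint density of $q$ and $\omega$ in a classical experiment. In that experiment, $q$ is drawn from $\phi_0^2$, and each count is drawn from $P_k(g\theta)$ with $\theta=|q|$. All probabilities and expectations below refer to it.

**From an estimate to a CSS.** Let $\hat\theta(\omega)>0$ be any estimate of $\theta$, and put $X=\sqrt2\alpha$. We perform three Gaussian steps.

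1. Squeeze the signal so that $q$ is multiplied by $X/\hat\theta$. Call the resulting wave function $\psi$.
2. Couple the signal with unit gain to a vacuum mode, which becomes the output. Homodyne the signal's $p$ quadrature and keep every outcome $y$. (Shaping a CSS by a postselected homodyne measurement goes back to Ref. [23].)
3. Apply a small displacement $e^{i\kappa q}$ to the output. This generalizes the parity correction of Refs. [7,8].

After step 2, the unnormalized output is

$$\chi_y(q')=\frac1{\sqrt{2\pi}}\int\phi_0(q'-q)\,e^{-iyq}\,\psi(q)\,dq. \tag{A9}$$

Define $\chi^0_y$ by replacing $\phi_0(q'-q)$ with $\phi_0(q'-X\operatorname{sgn}q)$. Because $\psi$ is real and has definite parity,

$$\chi_y^0=c\,|\alpha\rangle+(-1)^nc^*|{-}\alpha\rangle,\qquad c=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-iyq}\psi(q)\,dq. \tag{A10}$$

The two components have equal weight for every outcome, and their relative phase is known.

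Two vacuum wave functions whose centers differ by $b$ have overlap $e^{-b^2/4}$. Here $|b|=X|\theta/\hat\theta-1|$. Plancherel's theorem in $y$ therefore gives

$$\sum_\omega\int\|\chi_y-\chi_y^0\|^2dy=\mathbb E\Big[2-2e^{-\alpha^2(\theta/\hat\theta-1)^2/2}\Big]\le\mathbb E\min\{2,\alpha^2(\theta/\hat\theta-1)^2\}. \tag{A11}$$

It also gives $\sum_\omega\int|c|^2dy=1/2$.

In step 3, choose $|\kappa|\le\pi/2X$ such that $ce^{i\kappa X}|\alpha\rangle+(-1)^nc^*e^{-i\kappa X}|{-}\alpha\rangle$ is proportional to the target CSS. We have $\|(e^{i\kappa q}-e^{\pm i\kappa X})|{\pm}\alpha\rangle\|\le|\kappa|/\sqrt2$. So $e^{i\kappa q}\chi_y^0$ lies within distance $\pi|c|/2\alpha$ of a multiple of the target.

The output infidelity is the squared distance of $e^{i\kappa q}\chi_y$ from the line spanned by the target, summed over $\omega$ and integrated over $y$. The triangle inequality now proves Eq. (4).

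**Sensitivity of one probe.** The estimate rests on the following lemma.

*Lemma.* For each $u\ge5$ there are numbers $T_k\in[-1,1]$ such that $\mu(x)=\sum_kT_kP_k(x)$ satisfies

$$\mu'(u)\ge u/4,\qquad|\mu''(x)|\le3u^2\quad\text{for all }x. \tag{A12}$$

*Proof.* Take $T_k=\operatorname{sgn}P_k'(u)$, so that $\mu'(u)=\sum_k|P_k'(u)|$. The vector $f=(f_k)$ is a smooth function of $x$ in norm, with $\|f'\|^2=\langle p^2\rangle=u^2/2$ and $\|f''\|^2=\langle p^4\rangle=3u^4/4$. Hence

$$|\mu''|\le2\|f'\|^2+2\|f''\|=(1+\sqrt3)u^2<3u^2 .$$

For the first inequality, put $w=u^{-2}$. On the displaced ancilla state, $\partial_x$ acts both as $-ip$ and as $u^2(q-x)$. Substituting into $\sqrt2a=q+ip$ and $\sqrt2a^\dagger=q-ip$ gives

$$(1-w)f_k'=xf_k-rf_{k+1},\qquad(1+w)f_{k+1}'=rf_k-xf_{k+1}, \tag{A13}$$

where $r=\sqrt{2k+2}$. Define

$$d_k=(1-w)|f_kf_k'|+(1+w)|f_{k+1}f_{k+1}'|,\qquad W=P_k+P_{k+1}.$$

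Then $\sum_kd_k\le\sum_k|P_k'|$. By Eq. (A13),

$$d_k=|xP_k-rf_kf_{k+1}|+|rf_kf_{k+1}-xP_{k+1}|.$$

Let $x>0$. The sum and the difference of the two expressions inside the absolute values give

$$d_k\ge x|P_k-P_{k+1}|,\qquad d_k\ge2r|f_kf_{k+1}|-xW.$$

It follows that

$$W^2=(P_k-P_{k+1})^2+4P_kP_{k+1}\le\frac{d_k^2}{x^2}+\frac{(d_k+xW)^2}{r^2}.$$

The right side increases with $d_k\ge0$. For $r\ge x$, it equals $W^2$ at $d_k=xW(r^2-x^2)/(r^2+x^2)$. So $d_k\ge xW\gamma_{k+1}$ for every $k$, where

$$\gamma_k=\frac{\max\{0,\,2k-x^2\}}{2k+x^2}.$$

The sequence $\gamma_k$ is nondecreasing and $\gamma_0=0$. Summing over $k$ gives

$$\sum_k|P_k'(x)|\ge2x\,\mathbb E\gamma_k. \tag{A14}$$

Now set $x=u$, $Y=2k-u^2$ and $Y_+=\max\{0,Y\}$, so that $\gamma_k=Y_+/(Y_++2u^2)$. For $u\ge5$, Eq. (A8) gives $\mathbb EY\ge0.46u^2$ and $\operatorname{Var}Y\le0.502u^4$. The Cauchy–Schwarz inequality gives $(\mathbb EY_+)^2\le\mathbb E\gamma_k\;\mathbb E[Y_+^2+2u^2Y_+]$. Using $\mathbb EY_+\ge\mathbb EY$ and $\mathbb EY_+^2\le\mathbb EY^2$, we find

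$$\frac1{\mathbb E\gamma_k}\le1+\frac{\operatorname{Var}Y}{(\mathbb EY)^2}+\frac{2u^2}{\mathbb EY}\le1+2.38+4.35<8.$$

Equation (A14) then gives $\mu'(u)\ge u/4$. ∎

**Coarse estimate.** Let $\delta_0=1/625$, and fix an integer $K\ge16$. Apply probes with $u=1$ and $g^2=2^{i+1}$ for $i=0,1,\dots$. Their counts are Poisson with means $\Lambda_i=2^i\theta^2$. Stop at the first count $k\ge K$, and set $\theta_0=(2^{-i}k)^{1/2}$ and $\xi=\theta/\theta_0$.

We have $|\xi-1|\le\delta_0$ unless one of two events occurs. Either a probe with $\Lambda_i<K/4$ gives $k\ge K$, or a probe with $\Lambda_i\ge K/4$ gives $|k-\Lambda_i|>\delta_0\Lambda_i$. The Poisson tail bounds for these events are $(e\Lambda_i/K)^K$ and $2e^{-\delta_0^2\Lambda_i/3}$. For every $\theta>0$, the failure probability is therefore at most

$$2(e/4)^K+2\sum_{l\ge0}\exp(-2^l\delta_0^2K/12). \tag{A15}$$

We choose $K=O(\ln(1/\epsilon))$ so that this is at most $\epsilon/24$.

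A probe with $i\ge1$ and $\Lambda_i\ge4K$ is reached only if the preceding count was below half of its mean. This has probability at most $e^{-\Lambda_i/16}\le512/\Lambda_i^2$. The stage thus ends almost surely, and its mean count for given $\theta$ is

$$\sum_i\Lambda_i\Pr(\text{probe }i\text{ is reached})\le\theta^2+8K+256/K.$$

Since $\mathbb E\theta^2=1/2$, the average over $\theta$ is at most $10K$. The same sum bounds the expectation of $\Lambda_i$ at the last probe. Because $\xi^2=\Lambda_i/k\le\Lambda_i/K$ at that probe, we also have $\mathbb E\xi^2\le10$.

**Refinement.** Put $\delta_j=2^{-j}\delta_0$ and $u_j^2=25\cdot2^j$, so that $u_j^2\delta_j=1/25$. Let $J\ge0$ be the least integer with $\delta_J\le\sqrt\epsilon/7\alpha$.

Start from $\xi_0=1$. For $j=0,\dots,J-1$, apply $m_j=10^6(J-j)$ probes with squeezing $u_j$ and gain $u_j/(\theta_0\xi_j)$. Take $T_k$ and $\mu$ from the lemma with $u=u_j$, and let $\bar T$ be the average of $T_k$ over the observed counts. Compute

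$$\Delta_j=\xi_j\,\frac{\bar T-\mu(u_j)}{u_j\,\mu'(u_j)}. \tag{A16}$$

Clip $\Delta_j$ to $[-\delta_j,\delta_j]$ and add the result to $\xi_j$ to obtain $\xi_{j+1}$. The final estimate is $\hat\theta=\theta_0\xi_J$. Clipping ensures that $|\xi_j-1|\le2\delta_0$ for all $j$ in every run.

In stage $j$ the ancilla displacement is $x=u_j\xi/\xi_j$. Call the stage good if $|\bar T-\mu(x)|\le1/400$. By Hoeffding's inequality [22], conditional on $\theta$ and the earlier record, the stage fails to be good with probability at most

$$2e^{-m_j/320000}\le8^{-(J-j)}.$$

Suppose that the stage is good and that $|\xi-\xi_j|\le\delta_j$. Taylor's theorem and Eq. (A12) give

$$|\Delta_j-(\xi-\xi_j)|\le\frac{4\xi_j}{u_j^2}\left(\frac{3u_j^4\delta_j^2}{2\xi_j^2}+\frac1{400}\right)=\left(\frac{0.24}{\xi_j}+0.25\,\xi_j\right)\delta_j\le\frac{\delta_j}2. \tag{A17}$$

Clipping cannot increase this error, so $|\xi-\xi_{j+1}|\le\delta_{j+1}$.

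Now condition on success of the coarse estimate. If all stages are good, then $|\xi-\xi_J|\le\delta_J$. If stage $J-l$ is the first that is not good, clipping still ensures $|\xi-\xi_J|\le3\delta_{J-l}=3\cdot2^l\delta_J$. The conditional mean of $(\xi-\xi_J)^2$ is thus at most

$$\delta_J^2\Big(1+9\sum_{l\ge1}4^l8^{-l}\Big)=10\,\delta_J^2 .$$

Since $\theta/\hat\theta-1=(\xi-\xi_J)/\xi_J$, the conditional mean of $(\theta/\hat\theta-1)^2$ is at most $11\delta_J^2$. Including failure of the coarse estimate,

$$\mathbb E\min\{2,\alpha^2(\theta/\hat\theta-1)^2\}\le2\cdot\frac\epsilon{24}+\frac{11\epsilon}{49}<\frac\epsilon3. \tag{A18}$$

For $\alpha\ge3/\sqrt\epsilon$, Eq. (4) gives $\sqrt{1-F}\le(0.578+0.371)\sqrt\epsilon$. Hence $F\ge1-\epsilon$.

**Mean count.** By Eq. (A8) and $\mathbb E\xi^2\le10$, a probe in stage $j$ registers on average at most $u_j^2(0.51\,\mathbb E\xi^2+1/4)\le6u_j^2$ photons. If $J\ge1$, then $\delta_J>\sqrt\epsilon/14\alpha$, and

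$$\sum_{j<J}6m_ju_j^2\le6\times10^6\,u_J^2\sum_{l\ge1}l\,2^{-l}=\frac{4.8\times10^5}{\delta_J}\le7\times10^6\,\frac{\alpha}{\sqrt\epsilon}. \tag{A19}$$

If $J=0$, there is no refinement. The coarse estimate adds at most $10K=O(\ln(1/\epsilon))$ counts, and $\alpha/\sqrt\epsilon\ge3/\epsilon$. This proves Eq. (3).

**Converse.** Let $\mathcal T$ be the tangent line to $\operatorname{erf}(\nu/\sqrt2)$ at $\nu=\nu_{1-\epsilon}$. Its intercept $\mathcal T(0)$ increases with the point of tangency and equals $0.56$ at $\nu_{0.9}$. For $\epsilon\le0.1$, concavity therefore gives $\Phi(\nu)\le\mathcal T(\nu)$ for all $\nu\ge0$.

Apply Theorem 1 to each record of an arbitrary counting scheme and average. Because its error term is uniform in $n$,

$$\mathcal T(\nu_{1-\epsilon})=1-\epsilon\le\mathbb E\,\Phi(n/\alpha)+o(1)\le\mathcal T(\bar n/\alpha)+o(1).$$

The line $\mathcal T$ has positive slope, so $\bar n\ge(\nu_{1-\epsilon}-o(1))\alpha$. The argument also covers postselected schemes, with $\bar n$ averaged over the accepted runs. This completes the proof of Theorem 2. ∎

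**Detector efficiency.** A counter of efficiency $\eta$ is equivalent to an ideal counter that reports each photon independently with probability $\eta$. Runs in which no photon is missed reproduce the ideal outputs, with the weight of each record multiplied by $\eta^n\ge1-(1-\eta)n$. All other runs contribute nonnegative fidelity. The output fidelity is therefore at least $1-\epsilon-(1-\eta)\bar n$, where $\bar n$ is the mean count of the ideal scheme.
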